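# Exact onset laws for mixing-induced global modes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how an active field, held in an open flow by a localized mixer, vanishes at the instability threshold. For steady or periodic mixing in any dimension we prove an amplitude equation with explicit coefficients, starting from the full reaction-advection-diffusion problem. It confirms the critical exponent proposed by Straube and Pikovsky, but shows that the scaling law contains logarithmic factors that depend on the geometry. For a randomly modulated mixer we prove that the exponent itself changes: all moments of the field are of the order of the Lyapunov exponent, while the geometric mean has an essential singularity.

---

A plankton bloom behind an island and an autocatalytic reaction in a microchannel face the same difficulty: the current carries the active material away. When the current is faster than the reaction front, a local vortex can still retain enough material to feed a permanent wake, a global mode [1,2]. We ask how the amplitude of this mode depends on the distance from the threshold, on time, on the geometry, and on the regularity of the stirring.

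Let the concentration $u(\mathbf r,t)$ obey
$$u_t+(\mathbf V+\mathbf W(\mathbf r,t))\cdot\nabla u=\nabla\cdot[D(\mathbf r,t)\nabla u]+u(1-u^p),\qquad p>0. \tag{1}$$
The growth rate and the molecular diffusivity are scaled to one. The throughflow is $\mathbf V=2v\,\mathbf e_x$, where $v>1$ is its speed relative to that of the front. We write $\mathbf r=(x,\mathbf y,\mathbf z)$, with $n\ge0$ unbounded transverse coordinates $\mathbf y$, and set $\rho=(x^2+|\mathbf y|^2)^{1/2}$. The coordinates $\mathbf z$ are periodic, with cell volume $\Sigma$ ($\Sigma=1$ if there are none). Thus $n=0$ is a channel, $n=1$ a plane or layer, and $n=2$ open space.

The mixer is described by $\mathbf W$ and $D-1$, with $D>0$. These fields are smooth and $T$-periodic in time, possibly steady. Together with their derivatives they decay faster than any exponential of $\rho$, and in the corresponding weighted norms they depend continuously on an intensity $W$. This covers both the Gaussian vortices and the smooth effective-diffusion model of [1]. The initial field is a fixed, continuous, compactly supported seed with $0\le u\le1$ and $u\not\equiv0$.

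By matching approximate solutions of a steady one-dimensional model, Straube and Pikovsky [1] obtained $u(0)\propto\lambda^\beta$. Here $\lambda$ is the linear growth rate and
$$\beta=\max\Big(\frac1{\alpha-1},\frac1p\Big),\qquad \alpha=\frac{\mu_+}{\mu_-},\qquad \mu_\pm=v\pm\kappa,\qquad \kappa=\sqrt{v^2-1}. \tag{2}$$
They supported this law numerically, and in [2] described it as independent of the geometry and of the mixer. Scaling laws for other one-dimensional global modes are given in [3]. The ratio $\alpha$ later reappeared in the theory of semipushed fronts [4]. For an exactly critical branching Brownian motion on a half-line, survival probabilities of order $t^{-1}$ ($\alpha>2$) and $t^{-1/(\alpha-1)}$ ($\alpha<2$) were obtained in [5,6]. These are the closest rigorous results we know. They are analogous to the steady case $n=0$, $p=1$, $\lambda=0$, $\alpha\ne2$ of our problem.

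In this letter we find the exact asymptotics for (1), including the prefactor and the transient, for all $n$, $p$ and $v>1$ [Eq. (19)]. For $\alpha<1+p$ the saturated amplitude is proportional to $\lambda^\beta[\ln(1/\lambda)]^{n(1+\beta)/2}$, so a pure power law holds only in a channel. At $\alpha=1+p$ there is an upper critical dimension. We then show that an arbitrarily weak random modulation of $W$ replaces $\beta$ by 1 [Eqs. (22), (23)].

We use the standard parabolic maximum principle, regularity estimates and Harnack inequality [7]. Positive constants $c,C$ do not depend on time or on $W$ near the threshold. The sign $\simeq$ means that a ratio tends to one, and $\asymp$ that it stays between two such constants. We abbreviate $\mu=\mu_-$.

Consider first the linear problem. The field $w=e^{-vx}u$ satisfies
$$w_t=Lw-N,\qquad L=\nabla^2-\kappa^2+Q,\qquad N=u^pw, \tag{3}$$
where $Q$ is an operator of order at most two with rapidly decaying coefficients. Let $U(t,s)$ be the propagator of $L$, and let $e^{\lambda T}$ be the spectral radius of $U(T,0)$ in $L^2$. By Duhamel's formula, $U(T,0)$ differs from the unmixed propagator by
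$$\int_0^Te^{(T-s)(\nabla^2-\kappa^2)}Q(s)U(s,0)\,ds.$$
This operator is compact, since the coefficients of $Q$ decay and its derivatives are absorbed by whichever propagator acts longer. Hence the essential spectral radius is $e^{-\kappa^2T}$, and $\lambda$ is continuous in $W$.

We work near an intensity $W_{cr}$ with $\lambda=0$. Such thresholds exist. In the plane, for example, $\lambda=-\kappa^2$ without mixing, whereas $\lambda>0$ for an incompressible $\mathbf W$ that cancels $\mathbf V$ in a large disk.

The Krein–Rutman theorem applies in the following form [8]. If an operator with a strictly positive kernel has spectral radius above its essential spectral radius, then the former is a simple, strictly dominant eigenvalue with positive left and right eigenvectors. We thus have positive $T$-periodic direct and adjoint modes $\phi,\psi$, continuous in $W$, with scalar product $(\psi,\phi)=1$, and
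$$U(t,s)f=e^{\lambda(t-s)}(\psi(s),f)\,\phi(t)+U_\perp(t,s)f,\qquad \|U_\perp(t,s)\|\le Ce^{-\gamma(t-s)}, \tag{4}$$
with $\gamma>0$. By parabolic smoothing we may use here the norm $\|f\|=\|f\|_2+\|f\|_\infty$.

To find the far field, put $k=(\kappa^2+\lambda)^{1/2}$ and expand $(\partial_t-\nabla^2+k^2)\phi=Q\phi$ in a Fourier series in $t$ and $\mathbf z$. The right-hand side is smooth and decays faster than any exponential. Each harmonic is a convolution with a Green function that behaves as $\rho^{-n/2}e^{-k'\rho}$. For the mean $k'=k$, and for all other harmonics $\operatorname{Re}k'\ge k+c$. The same holds for $\psi$. Therefore, uniformly as $\rho\to\infty$,
$$\phi=\rho^{-n/2}e^{-k\rho}[a_\phi(\mathbf e)+o(1)],\qquad \psi=\rho^{-n/2}e^{-k\rho}[a_\psi(\mathbf e)+o(1)], \tag{5}$$
where $a_\phi,a_\psi$ are continuous in $W$ and in $\mathbf e=(x,\mathbf y)/\rho$.

These coefficients are strictly positive. Indeed, if $G$ is the Green function of the mean, then
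$$(\partial_t-L+\lambda)(G+e^{-2k\rho})=-[3k^2+o(1)]e^{-2k\rho}.$$
The maximum principle at large $\rho$ gives $\phi\ge cG$, and likewise $\psi\ge cG$. We denote by $c_\phi,c_\psi$ the values of $a_\phi,a_\psi$ at $W=W_{cr}$, $\mathbf e=\mathbf e_x$.

We turn to the nonlinear problem, and begin by showing that one number controls the whole field. This step remains valid if $W$ changes from period to period within a small neighborhood of $W_{cr}$. Fix $0<\eta<\min(\kappa^2,\gamma)/2$. Choose $R$ so large that the seed lies in $\rho<R$, and that $Lf\le-\kappa^2f/2$ in $\rho\ge R$ for both $f=1$ and $f=e^{-\kappa\rho/2}$. Define
$$m(t)=\max_{0\le s\le t,\ \rho\le R}e^{-\eta(t-s)}w(\mathbf r,s)\le e^{vR}. \tag{6}$$
Let $\chi=\max(\phi_{cr}-\epsilon,0)$, where $\phi_{cr}$ is the critical mode and $\epsilon$ is small and fixed. We claim that
$$c\,m(t)\chi\le w\le C\,m(t)e^{-\kappa\rho/2}, \tag{7}$$
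where the lower bound requires $t\ge1$.

The upper bound follows by comparing $w(\mathbf r,s)$ with the supersolution $m(t)e^{\eta(t-s)+\kappa(R-\rho)/2}$ in $\rho\ge R$, $0\le s\le t$. It also shows that $m$ changes by at most a bounded factor in a bounded time.

For the lower bound, note that at $W_{cr}$ we have $(\partial_t-L)(\phi_{cr}-\epsilon)=\epsilon L1$. This is at most $-\epsilon\kappa^2/2$ for $\rho\ge R$. It is $O(\epsilon)$ for $\rho\le R$, where $\chi\ge c$. Thus it is strictly less than $\eta\chi/2$ on the compact support of $\chi$, and remains so for nearby $W$. Consequently $ae^{-\eta(t-s)}\chi$ is a subsolution of (3) for $t\ge s$ and all sufficiently small $a$.

Let the maximum defining $m(t-1)$ be attained at $(\mathbf r_*,s)$. Harnack's inequality gives $w(\cdot,s+1)\ge c\,w(\mathbf r_*,s)\chi$. (For $s<1$ this follows from the positivity of the solution generated by the seed.) Since $w(\mathbf r_*,s)\le e^{vR}$, we can take $c$ small enough to use the subsolution. We obtain $w(\cdot,t)\ge c\,m(t-1)\chi$, which proves (7).

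Fix $0<\delta<\min(1/\beta,\kappa/4v)$. Since $u\le1$, we have $u^p\le u^\delta$, and (7) yields
$$c\,m^{1+p}\chi^{1+p}\le N\le Cm^{1+\delta}e^{-\kappa\rho/4}. \tag{8}$$

For constant $W$ we define the amplitude as usual by $A=(\psi,w)$. Then $A\asymp m$, and
$$\dot A=(\lambda-\Gamma)A,\qquad \Gamma=\frac{(\psi,N)}{A},\qquad cA^p\le\Gamma\le CA^\delta. \tag{9}$$
Integrating with the lower bound on $\Gamma$ gives $A^p\le C(|\lambda|+1/t)$, so the amplitude becomes small. Next use Duhamel's formula with (4), the inequality $m(s)\le e^{\eta(t-s)}m(t)$, and $(1+\delta)\eta<\gamma$. They give
$$\|w-A\phi\|\le Ce^{-\gamma t}+C\int_0^te^{-\gamma(t-s)}m(s)^{1+\delta}ds\le CA^{1+\delta}. \tag{10}$$
In particular $u(\mathbf 0,t)\simeq A\,\phi(\mathbf 0,t)$, so $A$ is proportional to the order parameter of [1].

To compute $\Gamma$ we need the field far downstream, where (10) is too crude. Let $W\to W_{cr}$ and $A=A(t)\to0$, and assume for now that $|\lambda|\le A^{\delta/2}$. Put $\ell=\ln(1/A)$ and $\theta=\delta/3$. By (9), going back in time by at most $\ell^2$ changes the amplitude by a factor $1+O(A^\theta)$. This also forces $t>\ell^2$. On this time interval, (10) shows that
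$$d(s)=Ae^{\lambda(s-t)}\phi(s)-w(s)$$
satisfies $|d|\le CA^{1+\theta}$. Moreover, $(\partial_s-L)d=N$.

Let $s_0=t-\ell^2/2$. For $s_0\le s\le t$, Eq. (4) gives
$$w(s)\le U(s,t-\ell^2)\,w(t-\ell^2)\le[1+o(1)]A\phi(s)+Ce^{-\gamma\ell^2/2}.$$
For $\rho\le\ell^{3/2}$ the last term is $o(A\phi)$, and $k\rho=\kappa\rho+o(1)$. We use $N\le u^\theta w$ there and (8) farther out. For $\rho\ge R$ this gives
$$N\le CA^{1+\theta}H+Ce^{-\kappa\ell^{3/2}/4},\qquad H=\rho^{-n(1+\theta)/2}e^{-(\kappa-\theta\mu)\rho}.$$
Since $0<\theta\mu<\kappa$, we have $LH\le-cH$ outside a fixed radius $R'\ge R$. The maximum principle in $\rho\ge R'$ then yields
$$d\le C\big[A^{1+\theta}H+e^{-\kappa\ell^{3/2}/4}+e^{-\kappa^2(s-s_0)/2}\big].$$
Hence, for $t-\ell^2/4\le s\le t$,
$$1-o(1)-C\big(A\rho^{-n/2}e^{\mu\rho}\big)^\theta\le\frac{w}{A\phi}\le1+o(1). \tag{11}$$
The lower bound holds for $R'\le\rho=O(\ell)$, and the upper bound for all $\rho\le\ell^{3/2}$.

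The linear tail reaches order one at the distance $X\simeq\ell/\mu$ defined by $c_\phi AX^{-n/2}e^{\mu X}=1$. Put $x=X+\xi$ and $\mathbf y=\sqrt X\,\boldsymbol\zeta$. By (5), $Ae^{vx}\phi\to Z=e^{\mu\xi-\kappa\zeta^2/2}$, where $\zeta=|\boldsymbol\zeta|$.

Let $f(x)=F(e^{\mu x})$ be the classical monotone front [9], which solves $f''-2vf'+f-f^{1+p}=0$. It is normalized by $F(\infty)=1$ and $F(Z)\simeq Z$ as $Z\to0$. Since $\theta<\min(p,\alpha-1)$, it obeys $|F(Z)-Z|\le CZ^{1+\theta}$. We claim that at fixed $\xi,\boldsymbol\zeta$
$$u\to F(Z). \tag{12}$$

To see this, shift the origin of space and time to $(X,\sqrt X\boldsymbol\zeta,t)$. By parabolic compactness, any sequence has a subsequence converging to a solution $u_\infty$ of the unmixed equation for times $s\le0$. By (11),
$$|u_\infty-F(Z)|\le C_\zeta e^{\mu'\xi},\qquad \mu'=(1+\theta)\mu\in(\mu_-,\mu_+).$$
The difference solves a linear equation with local growth rate at most 1. For this equation $e^{\mu'\xi-\omega s}$ is a supersolution, with $\omega=(\mu'-\mu_-)(\mu_+-\mu')>0$. Starting the comparison at $s\to-\infty$ shows that the difference vanishes, which proves (12).

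We can now evaluate $A\Gamma=\int\psi e^{-vx}u^{1+p}d\mathbf r$. By (8), the region $\rho>\ell^{3/2}$ contributes less than any power of $A$, and we omit it. The region $x<1$ contributes $O(A^{1+p})$. For $x\ge1$, Eqs. (5) and (11) give
$$\psi e^{-vx}\le Cx^{-n/2}e^{-\mu_+x-\kappa(\rho-x)},\qquad u\le\min\big(1,\,CAx^{-n/2}e^{\mu x}\big). \tag{13}$$
Also $\rho-x\ge|\mathbf y|^2/(2x+|\mathbf y|)$, so $\int e^{-\kappa(\rho-x)}d\mathbf y\le Cx^{n/2}$. The cross-section at $x$ therefore contributes at most the smaller of $Ce^{-\mu_+x}$ and
$$CA^{1+p}x^{-n(1+p)/2}e^{(1+p-\alpha)\mu x}.$$
Introduce
$$\nu=\frac{n\alpha}2,\qquad b=\Sigma\,c_\psi c_\phi^{\alpha}\Big[\frac{2\pi}{(1+\alpha)\kappa}\Big]^{n/2}. \tag{14}$$
There are three regimes.

(i) Let $\alpha>1+p$, or $\alpha=1+p$ with $\nu>1$. The last bound is integrable in $x$. By (10) and dominated convergence, $\Gamma\simeq b_0(t)A^p$, where $b_0(t)=\int e^{pvx}\psi\phi^{1+p}d\mathbf r$ is taken at $W_{cr}$. We denote its period average by $\bar b_0$.

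(ii) Let $\alpha=1+p$ with $\nu\le1$. The region $x>X$ contributes $O(A^{1+p})$. For large $x$, Eq. (5) and a Gaussian integration give
$$\int e^{pvx}\psi\phi^{1+p}\,d\mathbf y\,d\mathbf z\simeq b\,x^{-\nu}.$$
By (11), $w\le[1+o(1)]A\phi$ throughout. Also $w\simeq A\phi$ uniformly for $R'\le x\le(1-\varepsilon)X$ and $|\mathbf y|\le\sqrt x/\varepsilon$, with any fixed $\varepsilon>0$. Letting $\varepsilon\to0$ afterwards, we obtain $\Gamma\simeq bA^p\int_1^Xx^{-\nu}dx$.

(iii) Let $\alpha<1+p$. The regions $x<X/2$ and $x>2X$ contribute at most $A^{(1+p+\alpha)/2+o(1)}$ and $A^{2\alpha+o(1)}$. Both are negligible against $e^{-\mu_+X}=c_\phi^\alpha A^\alpha X^{-\nu}$. In between we pass to the variables $\xi,\boldsymbol\zeta$ and extract the factor $e^{-\mu_+X}$. Equation (13) supplies the integrable majorant
$$Ce^{-\mu_+\xi}\min(1,e^{\mu\xi})^{1+p}e^{-\kappa\zeta^2/(4+\zeta)}.$$
Using (12), and then substituting $Z$ for $\xi$, we find
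$$A\Gamma\simeq\Sigma c_\psi e^{-\mu_+X}\!\int e^{-\mu_+\xi-\kappa\zeta^2/2}F(Z)^{1+p}d\xi\,d\boldsymbol\zeta=\frac{bK}{\mu}A^\alpha X^{-\nu},\qquad K=\int_0^\infty\frac{F(Z)^{1+p}}{Z^{1+\alpha}}dZ. \tag{15}$$
The constant $K$ depends only on $v$ and $p$.

We collect these results in the function
$$g(A)=\begin{cases}\bar b_0A^p&\text{in regime (i)},\\ bA^p\ln\ell&\alpha=1+p,\ \nu=1,\\ bA^p(\ell/\mu)^{1-\nu}/(1-\nu)&\alpha=1+p,\ \nu<1,\\ (bK/\mu)A^{\alpha-1}(\ell/\mu)^{-\nu}&\alpha<1+p.\end{cases} \tag{16}$$
In the case excluded so far, $|\lambda|>A^{\delta/2}$, both $\Gamma$ and $g$ are $O(A^\delta)=o(|\lambda|)$. Thus, whenever $A\to0$ and $W\to W_{cr}$, averaging (9) over one period gives the amplitude equation
$$\frac1T\ln\frac{A(t+T)}{A(t)}=\lambda-g(A)+o\big(|\lambda|+g(A)\big). \tag{17}$$

Since $d\ln g/d\ln A\to1/\beta$, the variable $Y=1/g(A)$ satisfies
$$Y(t+T)-Y(t)=\frac T\beta\big\{1+o(1)-[1+o(1)]\lambda Y(t)\big\}.$$
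Because $A^p\le C(|\lambda|+1/t)$, the errors are below any given $\varepsilon$ for all $t\ge t_0(\varepsilon)$ and all $W$ close enough to $W_{cr}$. The starting values near $t_0$ are bounded, since $A\ge ce^{-\eta t}$. We bracket $Y$ between the solutions of the two linear recursions with extreme errors, and then let $\varepsilon\to0$. This gives
$$g(A(t))\simeq\lambda_t\equiv\frac{\lambda}{1-e^{-\lambda t/\beta}}, \tag{18}$$
where $\lambda_t=\beta/t$ at $\lambda=0$.

Inverting $g$, we arrive at the main result. *As $t\to\infty$ and $W\to W_{cr}$, in any way that keeps $\lambda t$ bounded below, the front stands at $X\simeq(\beta/\mu)\ln(1/\lambda_t)$ and*
$$A\simeq\begin{cases}\big(\lambda_t/\bar b_0\big)^{1/p}&\alpha>1+p,\ \text{ or }\ \alpha=1+p,\ \nu>1,\\[1mm] \big(\lambda_t/(b\ln X)\big)^{1/p}&\alpha=1+p,\ \nu=1,\\[1mm] \big((1-\nu)\lambda_t/(bX^{1-\nu})\big)^{1/p}&\alpha=1+p,\ \nu<1,\\[1mm] \big(\mu\lambda_tX^{\nu}/(bK)\big)^{1/(\alpha-1)}&\alpha<1+p.\end{cases} \tag{19}$$
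The saturated mode corresponds to $t\to\infty$ at fixed $\lambda>0$, that is, to $\lambda_t=\lambda$. The seed has dropped out.

The logarithms have a simple origin. For $\alpha<1+p$ the source is saturated by the distant front, as recognized in [1], and the strength of this feedback is $e^{-\mu_+X}$. Transverse spreading dilutes the tail by $X^{-n/2}$. This moves the front downstream by $(n/2\mu)\ln X$ and weakens the feedback by $X^{-\nu}$. At $\alpha=1+p$ the entire tail contributes, unless $n$ exceeds the critical value $2/(1+p)$. For the logistic case $p=1$, the saturated amplitude is proportional to the following functions.

| | channel | plane | space |
|---|---|---|---|
| $\alpha=3/2$ | $\lambda^2$ | $\lambda^2\ln^{3/2}(1/\lambda)$ | $\lambda^2\ln^3(1/\lambda)$ |
| $\alpha=2$ | $\lambda/\ln(1/\lambda)$ | $\lambda/\ln\ln(1/\lambda)$ | $\lambda$ |

This does not contradict the simulations of [1], which measured the exponent in a transversally periodic domain.

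The prefactor can be checked independently at $\alpha=1+p/2$. There the front is explicit [9], $F=Z(1+Z^{p/2})^{-2/p}$, and $K=1/\alpha$. In one dimension, replace the mixer by a point-like hump of the growth rate of strength $2k$. Then $\phi=e^{-k|x|}$, $\psi=k\phi$ and $b=\kappa$. In the steady state $u'/u$ jumps by $-2k$ at the origin, from $\mu_++O(A^p)$ to $\mu/(1+Z^{p/2})$ with $Z\simeq A$. Hence $\lambda=k^2-\kappa^2\simeq\kappa\mu A^{p/2}$. This agrees with (19), because $\alpha\mu^2=1$.

Finally, we let the mixer be irregular. Suppose that on successive periods $W$ takes independent, identically distributed values $W_j$ in a small fixed neighborhood of $W_{cr}$. Let $\Lambda$ be the Lyapunov exponent per period of the linearization of (3). We let the distribution converge weakly in such a way that $\Lambda\to0^+$, and assume that $\lambda(W)$ is not constant on the support of the limit. An example is a mixer that switches between a subcritical and a supercritical intensity, however close, with the probability as control parameter. In low-dimensional systems such multiplicative noise causes on-off intermittency, with moments linear in the distance from onset [10]. We prove that this behavior overrides (2).

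Write $m_j=m(jT)$, with indices starting from a fixed $i_0\ge1/T$. Put
$$\Psi(s)=U(jT,s)^*\psi_{cr}(0)\ge0,\qquad S_{ij}=\ln\|\Psi(iT)\|_2 .$$
The variable $S_{ij}$ is a continuous function of $W_i,\dots,W_{j-1}$ alone. The critical adjoint period map fixes $\psi_{cr}(0)$ and, in an equivalent norm, contracts a complementary subspace. All nearby maps therefore preserve a narrow cone around $\psi_{cr}(0)$, and the direction of $\Psi(s)$ stays close to that of $\psi_{cr}(s)$.

By (7) and (8), it follows that $(\Psi,w)\asymp\|\Psi\|_2\,m$, and that the decay rate $(\Psi,N)/(\Psi,w)$ of this product lies between $cm^p$ and $Cm^\delta$. Integration gives
$$c\sum_{r=i}^{j-1}m_r^p-C\le S_{ij}-\ln\frac{m_j}{m_i}\le C\sum_{r=i}^{j-1}m_r^\delta+C. \tag{20}$$
The proof of (7) applies also to the linear equation, for which (20) holds without the sums. This gives the first of the relations
$$S_{il}=S_{ij}+S_{jl}+O(1),\qquad \mathbb E S_{0J}=\Lambda J+O(1). \tag{21}$$
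The second follows from the first by the law of large numbers for blocks of length $J$.

The fluctuations of $S$ do not vanish at the threshold. Take $W_\pm$ in the limiting support with $\lambda(W_+)>\lambda(W_-)$, and fix a large block length. By (21), replacing a block of values close to $W_-$ with a block close to $W_+$ raises $S_{0J}$ by at least 1, whatever the other values are. Both kinds of block have probability at least $c$. Revealing the blocks one by one thus represents $S_{0J}-\mathbb ES_{0J}$ as a martingale with bounded increments, in which each full block has conditional variance at least $c$. Uniformly as $\Lambda\to0^+$, we conclude that for large $J$ and each $q>0$
$$\operatorname{Var}S_{0J}\asymp J,\qquad \mathbb Ee^{qS_{0J}}\ge e^{c_qJ-Cq},\qquad \mathbb P\big(|S_{0J}-\mathbb ES_{0J}|>h\big)\le2e^{-ch^2/J},$$
with $c_q>0$. The last bound is Azuma's inequality and holds for every $J$. By (21), doubling $J$ multiplies the standard deviation by $\sqrt2$, up to an additive $O(1)$. Hence $\operatorname{Var}S_{0J}/J$ converges along powers of two, uniformly in the distribution, to a number $\sigma^2\asymp1$.

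Set $M_j(\varepsilon)=\max_{i\le j}[\varepsilon(j-i)-S_{ij}]$. Then
$$M_j(0)-C\le-\ln m_j\le M_j(\Lambda^2)+C\ln(1/\Lambda).$$
The left inequality follows from (20) and $m_i\le C$. For the right one, apply (20) from the last index $i\le j$ with $Cm_i^\delta>\Lambda^2$. Such an index exists for small $\Lambda$, since $m_{i_0}\asymp1$.

To evaluate these maxima, cut the past of $j$ into blocks whose length $J\asymp\Lambda^{-3/2}$ is a power of two, and put $h=\Lambda^{-7/8}$. By (21), at block ends the expression being maximized lies between two random walks, with independent steps distributed as $\varepsilon J-S_{0J}\pm C$. Inside a block it exceeds its value at the far end by at most a copy of $B=\max_{i\le J}|S_{0i}|+C$. We add $(B-h)_+$ to each step of the upper walk, so that its maximum plus $h$ bounds $M_j$. This addition is at most $CJ$, and by Azuma's inequality it vanishes except with probability $O(e^{-c\Lambda^{-1/4}})$. For $\varepsilon\le\Lambda^2$ the steps $\Delta$ of both walks therefore satisfy
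$$\mathbb E\Delta\simeq-\Lambda J,\qquad \mathbb E\Delta^2\simeq\sigma^2J.$$

We now use Kingman's argument from queueing theory [11]. The all-time maximum $M$ of such a walk has the same distribution as $(M+\Delta)_+$, with $\Delta$ independent of $M$. Equating first and second moments gives
$$\mathbb E(M+\Delta)_-=|\mathbb E\Delta|,\qquad 2|\mathbb E\Delta|\,\mathbb EM=\mathbb E\Delta^2-\mathbb E(M+\Delta)_-^2 .$$
Since $(M+\Delta)_-\le|\Delta|$, the last term is at most $2h|\mathbb E\Delta|+o(1)$. Thus $\mathbb EM\simeq\sigma^2/2\Lambda$.

Let $\langle\cdot\rangle$ denote the average over realizations and over a long time, meaning any limit point of such averages. By (7), $u(\mathbf 0,t)\asymp m(t)$. We have therefore proved that
$$\langle\ln u(\mathbf 0,t)\rangle\simeq-\frac{\sigma^2}{2\Lambda}. \tag{22}$$

The same bounds show that $\mathbb E\ln m_j$ is bounded in $j$. Averaging (20) then gives $c\langle m^p\rangle\le\Lambda\le C\langle m^\delta\rangle$, and it remains to compare different moments. Given $q>0$, fix a new length $J$, independent of $\Lambda$, with $\mathbb Ee^{q(S_{0J}-C-1)}\ge2$, where $C$ is the constant in (20). Choose $m_*$ so small that $m_j\le m_*$ implies $C\sum_{r=j}^{j+J-1}m_r^\delta\le1$. Since $S_{j,j+J}$ is independent of $m_j$, Eq. (20) yields
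$$\mathbb E\,m_{j+J}^q\ge2\,\mathbb E\big[m_j^q\,\mathbf 1_{m_j\le m_*}\big].$$
Averaging over $j$, we obtain $\langle m^q\rangle\le2\langle m^q\mathbf 1_{m>m_*}\rangle\le C_{q,q'}\langle m^{q'}\rangle$ for every $q'>0$. All moments are thus comparable, and
$$\langle u(\mathbf 0,t)^q\rangle\asymp\Lambda\qquad\text{for every }q>0, \tag{23}$$
with constants depending on $q$. In particular, the mean concentration has critical exponent 1 for all $v>1$, $p$ and $n$.

In summary, the onset of a mixing-induced global mode under steady or periodic stirring is governed by the amplitude equation (17). Its coefficients follow from the linear modes and the classical front. The resulting law (19) has the exponent of [1], but its logarithmic factors distinguish channels, planes and open space. Under random modulation the field comes in bursts, and (22), (23) apply instead. We have not treated the marginal throughflow $v=1$ or strong random modulation, and we have not determined the constants in (23).
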